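\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}

\begin{document}
\title[Effective finiteness theorems]{Effective finiteness theorems for\\ arbitrary quadratic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
No finite set of integers tests the universality of all totally positive quadratic polynomials. We prove that a finiteness theorem does hold, in any number of variables and with arbitrary cross terms and linear terms, once the fourth successive minimum $\lambda_4$ of the quadratic part is bounded. It is enough to check the integers up to $\exp(\lambda_4^{O(1)})$. The exponential is necessary, and $\lambda_4$ cannot be replaced by $\lambda_3$. With no hypothesis on the coefficients, a polynomial in $k$ variables that represents the integers up to a fourfold exponential in $k$ can miss only integers coming from finitely many explicit Pell equations. These equations are a real obstacle: a computable bound for the test sets of Bosma and Kane would decide a family of quartic equations of the type introduced by Martin Davis.
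\end{abstract}
\maketitle

\section{Introduction}
\noindent
In 1770 Lagrange proved that four squares suffice to represent every element of $\N=\{0,1,2,\dots\}$. In 1796 Gauss did the same with three triangular numbers $T_x=x(x+1)/2$. Call a quadratic polynomial $f\in\Q[x_1,\dots,x_k]$ {\it totally positive} if $f(\Z^k)\subseteq\N$, and {\it universal} if $f(\Z^k)=\N$. For homogeneous $f$, the 15-Theorem of Conway and Schneeberger (see \cite{Bh}) and its successor \cite{BH} reduce universality to a finite check.

\begin{theorem*}[Bhargava--Hanke]
A positive definite integer-valued quadratic form is universal as soon as it represents the integers up to $290$.
\end{theorem*}

\noindent
Bhargava also found that every set $\mathcal Z\subseteq\N$ has a finite subset which tests whether a form represents $\mathcal Z$.

Bosma and Kane \cite{BK} asked how much of this survives for polynomials. For the sums $\sum b_iT_{x_i}$ they showed that $1,2,4,5,8$ is a test set. They then considered {\it triangular sums with cross terms}
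\begin{equation}\label{cross}
f=b_0+\sum_i b_iT_{x_i}+\sum_{i<j}c_{ij}(2x_ix_j+x_i+x_j),
\end{equation}
with integer coefficients, positive definite quadratic part and minimum $0$ on $\Z^k$. The {\it norm} of $f$ is $b_0+\sum_{c_{ij}<0}|c_{ij}|$, minimized over equivalent presentations.

\begin{theorem*}[Bosma--Kane]
No finite set tests the universality of all triangular sums with cross terms. Those of norm at most $m$ have a finite test set $\mathcal Y_m$, and $\max\mathcal Y_m\gg m^2$.
\end{theorem*}

\noindent
Their proof gives no upper bound for $\max\mathcal Y_m$, and they asked how it grows. Later work has treated special families. Chan and Oh \cite{CO} showed that there are finitely many classes of universal ternary polynomials. For weighted sums of generalized $m$-gonal numbers, Kane and Liu \cite{KL} obtained the bound $O(m^{7+\epsilon})$, and Kim and Park \cite{KP} improved it to $O(m)$. Kane and Yang \cite{KY} allowed several orders $m_j$, with a bound polynomial in the least common multiple of the $m_j-2$.

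\medskip\noindent
This paper concerns all totally positive quadratic polynomials. The quadratic part $Q$ of such an $f$ is semidefinite, and $f$ is constant along its radical. We divide out the radical and assume that $Q$ is definite. Let $\lambda_r(f)$ be the least $L$ for which $\Z^k$ contains $r$ independent vectors with $Q\le L$, and put $\lambda_r=\infty$ for $r>k$. Our first result says that four short vectors give a finiteness theorem, whatever the rest of the polynomial may be.

\begin{theorem}\label{four}
There is an effective absolute constant $C$ such that the following hold for every $L\ge2$ and all totally positive quadratic polynomials $f$, in any number of variables.
\begin{enumerate}
\item[(a)] If $\lambda_4(f)\le L$, then $f$ is universal if and only if it represents every $n\le\exp(L^C)$. If $\lambda_5(f)\le L$, it is enough to check $n\le L^C$.
\item[(b)] Every $\mathcal Z\subseteq\N$ has a finite subset $\mathcal Y$, depending only on $\mathcal Z$ and $L$, such that every $f$ with $\lambda_4(f)\le L$ which represents $\mathcal Y$ represents $\mathcal Z$.
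\end{enumerate}
\end{theorem}

\noindent
The exponential is necessary, and so is the index $4$.

\begin{proposition}\label{sharp}
There is a $\delta>0$ such that, for all large $L$, some non-universal $f$ with $\lambda_4(f)\le L$ represents every $n\le\exp(\delta\sqrt L)$. For every $N$, some non-universal $f$ with $\lambda_3(f)=1$ represents every $n\le N$.
\end{proposition}

We next drop the hypothesis on the minima. Call $n$ {\it $B$-Pellian} if there are integers $1\le g,d,d'\le B$ and {\it distinct} integers $a,a'\in[-B,B]$ such that
$$gn+a=dy^2,\qquad gn+a'=d'y'^2$$
for some $y,y'\in\Z$. Then $dy^2-d'y'^2=a-a'\ne0$. By the theory of Pell's equation, only $B^{O(1)}\log N$ integers up to $N$ are $B$-Pellian, for $B,N\ge2$. Write $\exp_j$ for the $j$-fold exponential.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $k\ge1$ and $B=\exp_4(Ck)$. Let $f$ be a totally positive quadratic polynomial in $k$ variables, or a triangular sum with cross terms of norm at most $k$ in any number of variables. If $f$ represents every $n\le B$, then it represents every $n\in\N$ that is not $B$-Pellian.
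\end{theorem}

The difficulty with $\mathcal Y_m$ pointed out in \cite{BK} was a possible Siegel zero. Our last result shows that the Pell equations are a second obstacle, unrelated to $L$-functions. Consider
\begin{equation}\label{davis}
(x_1^2+x_2^2)^2-2(x_3^2+2x_4^2)^2=h,\qquad \gcd(x_1,x_2)=\gcd(x_3,x_4)=1 .
\end{equation}
Davis \cite{Da} introduced an equation of this shape in his work on Hilbert's tenth problem. Solutions of such equations are found by factoring terms of a Pell sequence \cite{SW}; see also \cite{CaO}. We know of no method that bounds the least solution or decides in general whether one exists.

\begin{theorem}\label{hard}
From an integer $h\equiv7\pmod 8$ one can compute integers $k$ and $m$ with the following property. Suppose that every triangular sum with cross terms in $k$ variables, of norm at most $m$, which represents $0,\dots,N$ is universal. If \eqref{davis} has a solution, then it has one with $(x_1^2+x_2^2)^2\le8N$.

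In particular, a computable upper bound for $\max\mathcal Y_m$ would give an algorithm deciding all these equations. So would a computable test bound for polynomials in $k$ variables.
\end{theorem}

\noindent
Thus we bound the sets $\mathcal Y_m$ only outside the Pellian integers. We do not claim that \eqref{davis} is undecidable, or that four exponentials are needed.

Section 2 contains the main tool. It is a descent which replaces a missed integer by a small missed integer, for all cosets of a lattice at once. Theorem \ref{four} is proved in Section 3, Proposition \ref{sharp} and Theorem \ref{hard} in Section 4, and Theorem \ref{main} in Sections 5 and 6. Implied constants are absolute unless indicated otherwise.

\section{Exceptions}
\noindent
For the local theory of quadratic forms we refer to \cite{OM}. In this section $r\in\{3,4,5\}$ and $q(x)=x^tSx$, where $S$ is a positive definite symmetric integer matrix of size $r$. Let $c$ be a positive multiple of $2\det S$. Let $X\subseteq\Z^r$ be a union of classes modulo $c$, and let $X_p$ be its closure in $\Z_p^r$.

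For $p\nmid c$, the form $q$ represents all of $\Z_p$. We therefore say that $X$ {\it locally represents} $u$ if $u\in q(X_p)$ for all $p\mid c$. An {\it exception} of $X$ is a locally represented positive integer that is not in $q(X)$.

The {\it content} of a nonzero $x\in\Z_p^r$ is the largest power $p^j$ dividing it. With $v=v_p(c)$, the gradient $2Sx$ has content at most $p^{j+v}$. So Hensel's lemma takes the following form: if $u\equiv q(x)\pmod{p^e}$ and $e>2(j+v)$, then $u=q(x')$ for some $x'\equiv x\pmod{p^{e-j-v}}$. Put $\mathcal C_p=-\det S\cdot(\Q_p^\times)^2$.

\begin{lemma}\label{local}
Let $p\mid c$ and $v=v_p(c)$.
\begin{enumerate}
\item[(a)] The set $q(X_p)\cap p^{4v}\Z_p$ is empty, or is $p^{4v}\Z_p$, or is $p^{4v}\Z_p\setminus\mathcal C_p$. The last case occurs only for $r=3$.
\item[(b)] Let $u\equiv u'\pmod{p^{6v}}$. If $r=3$, suppose also that $u'\in u(\Q_p^\times)^2$. Then $u\in q(X_p)$ if and only if $u'\in q(X_p)$.
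\item[(c)] If $r=5$, each $u\in q(X_p)$ is the value of a vector in $X_p$ of content at most $p^{3v}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $X$ is a single class. If $X_p\ne c\Z_p^r$, all its vectors have content less than $p^v$. Then (c) is clear, and (a) follows from Hensel's lemma with $e=4v$.

Suppose that $X_p=c\Z_p^r$. A maximal $\Z_p$-valued lattice $\Lambda'\supseteq\Z_p^r$ lies in $c^{-1}\Z_p^r$, so $c^2\Lambda'\subseteq X_p$. The lattice $\Lambda'$ represents every element of $\Z_p$ that the space represents. The space represents everything, unless it is anisotropic and ternary, when it misses exactly $\mathcal C_p$. This gives (a). Part (c) is automatic if $v_p(u)\le6v$. Otherwise apply Hensel's lemma to an isotropic vector of content $p^v$.

Finally, (b) follows from (a) if $v_p(u)\ge4v$, and from Hensel's lemma if $v_p(u)<4v$.
\end{proof}

Our analytic input is a uniform version of theorems of Tartakowsky, Kloosterman, and Duke and Schulze-Pillot \cite{DS}.

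\begin{proposition}\label{analytic}
There is an absolute integer $A\ge1$ with the following property. Let $u>0$, and for each $p\mid c$ let $x_p\in\Z_p^r$ satisfy $q(x_p)=u$. Let $\nu$ be the product of the contents of the $x_p$. Suppose that
\begin{enumerate}
\item[(i)] $r\ge4$ and $u>c^A\nu^2$, or
\item[(ii)] $r=3$ and $u=dw^2$, where $w\mid c$ and $d>c^A$ is squarefree.
\end{enumerate}
Then $u=q(x)$ for some $x\in\Z^r$ with $x\in x_p+c\Z_p^r$ for all $p\mid c$.
\end{proposition}

\begin{proof}
Dividing by $\nu$, we may assume that every $x_p$ is primitive. Let $\theta$ be the theta series of the class modulo $c$ defined by the $x_p$. It has weight $r/2$ on $\Gamma_1(N)$, where $N$ is a bounded power of $c$ \cite[Proposition 2.1]{Sh1}. By Siegel's formula for cosets \cite{Sh2}, the $u$-th coefficient of the genus average $\theta_{\rm gen}$ is a constant times $u^{r/2-1}(\det S)^{-1/2}\prod_p\beta_p$. Here the $\beta_p$ are the local densities, and $F=\theta-\theta_{\rm gen}$ is a cusp form.

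Hensel's lemma gives $\prod_{p\mid c}\beta_p\ge c^{-O(1)}$. For $p\nmid c$ and $r\ge4$ we have $\beta_p\ge1-p^{-2}$ if $p\nmid u$, and $\beta_p\ge(1-p^{-2})(1-p^{-1})$ if $p\mid u$. For $p\nmid c$ and $r=3$, the density is $1-p^{-2}$ if $p\mid d$, and $1+\left(\frac{-d\det S}{p}\right)p^{-1}$ otherwise. In this last case we use Siegel's lower bound for $L(1,\chi)$. In all cases the main term is $\gg_\epsilon c^{-O(1)}u^{r/2-1-\epsilon}$.

Each coset in the genus lies in an integral lattice, so the $n$-th coefficient of $F$ is $O(n^{r/2})$. Hence $|F(\tau)|\le c^{O(1)}$ for $\operatorname{Im}\tau\ge c^{-O(1)}$. This bounds the expansion of $F$ at every cusp on the line $\operatorname{Im}\tau=1/2$. The maximum principle now gives $\sup(\operatorname{Im}\tau)^{r/4}|F(\tau)|\le c^{O(1)}$. The same bound follows for the Petersson norm of each nebentypus component of $F$. Therefore the $u$-th coefficient of $F$ is $\ll_\epsilon c^{O(1)}u^{\sigma+\epsilon}$, where:
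\begin{itemize}
\item $\sigma=5/4$ for $r=5$, by Hecke's bound;
\item $\sigma=1/2$ for $r=4$, by Deligne's bound in the form given in \cite{SY} for arbitrary cusp forms, which is polynomial in the level and linear in the norm;
\item $\sigma=13/28$ for $r=3$, by the Duke--Iwaniec bound in the form \cite[Theorem 1]{Wa}, which allows any nebentypus and is polynomial in the level and in $w$.
\end{itemize}
The last bound holds on the orthogonal complement of the unary theta series. Those series do not contribute, because $d>N$. In each case $\sigma<r/2-1$, so the main term dominates when $A$ is large.
\end{proof}

\begin{remark}\rm
Case (i) is effective, and it is all that Theorem \ref{four} needs. The constant in case (ii), and hence that in Theorem \ref{main}, becomes effective if Siegel's bound is replaced by the recent exclusion of Landau--Siegel zeros \cite{OA}. Our proofs do not otherwise depend on that result.
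\end{remark}

Let $R(u)$ be the set of classes modulo $c$ that contain a solution of $q(x)=u$. We now compare these sets within a square class. For $r=3$ we rotate vectors by quaternions, an idea going back to Venkov and Linnik. This avoids any computation of spinor genera.

\begin{lemma}\label{moves}
Let $u>0$.
\begin{enumerate}
\item[(a)] Let $r\in\{3,4\}$, and let $\ell$ be a prime with $v_\ell(u)\ge7v_\ell(c)$. Let $w>c^{5A}$ be an even power of $\ell$ that is $1$ modulo the prime-to-$\ell$ part of $c$. Then $R(u)\subseteq R(w^2u)$.
\item[(b)] Let $r=3$. Let $\ell\equiv\ell'\pmod{8c}$ be primes not dividing $c$, with $\ell>(c\ell')^{2A}$ and $\ell'^2\mid u$. Then $R(u)\subseteq R(u\ell^2/\ell'^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\in\Z^r$ satisfy $q(x)=u$.

(a) If $x\in c\Z_\ell^r$, then $wx\equiv x\pmod c$ and we are done. Otherwise $\ell\mid c$, and $x$ has $\ell$-adic content less than $\ell^v$, where $v=v_\ell(c)$.

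Suppose that $r=4$. Hensel's lemma gives $x_\ell\equiv x\pmod c$ with the same content as $x$ and with $q(x_\ell)=w^2u$. At the other primes $p\mid c$ take $x_p=wx$. Then $\nu^2\mid u$, and Proposition \ref{analytic}(i) applies.

Suppose that $r=3$. Let $\mathcal O$ be the even Clifford order of $(\Z^3,q)$. Its norm form $\operatorname{Nm}$ is positive definite and quaternary, with an integer matrix of determinant $(\det S)^2$. For $\gamma\in\mathcal O$, the map $x\mapsto\gamma x\bar\gamma$ sends $\Z^3$ into itself and multiplies $q$ by $\operatorname{Nm}(\gamma)^2$.

By Hensel's lemma there is an isotropic $x_0\in\Z_\ell^3$ with $x_0\equiv x\pmod{\ell^{5v}}$. Choose a basis vector $e$ for which the scalar $b=x_0e+ex_0$ has valuation less than $2v$, and put $\varepsilon=x_0e/b$. Then $c^2\varepsilon\in\mathcal O_\ell$, and
$$\varepsilon^2=\varepsilon,\qquad\bar\varepsilon=1-\varepsilon,\qquad \varepsilon x_0=x_0\bar\varepsilon=x_0 .$$
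Consequently, for scalars $\alpha,\beta$ and $\gamma=\alpha\varepsilon+\beta\bar\varepsilon$,
\begin{equation}\label{idem}
\operatorname{Nm}(\gamma)=\alpha\beta,\qquad\operatorname{tr}\gamma=\alpha+\beta,\qquad\gamma x_0\bar\gamma=\alpha^2x_0 .
\end{equation}
Put $\gamma_\ell=c^2(\varepsilon+w\bar\varepsilon)$, and put $\gamma_p=c^2\sqrt w$ for the other $p\mid c$. All of these have norm $c^4w$. The product of their contents divides $c^2$, since $\gamma_\ell$ has trace $c^2(1+w)$. Proposition \ref{analytic}(i), applied to $\mathcal O$ with modulus $c^5$, gives $\gamma\in\mathcal O$ of norm $c^4w$ congruent to each $\gamma_p$ modulo $c^5$. The vector $c^{-4}\gamma x\bar\gamma$ is integral, is congruent to $x$ modulo $c$, and has value $w^2u$.

(b) If $\ell'\mid x$, take $\ell x/\ell'$. Otherwise there is an isotropic $x_0\equiv x\pmod{\ell'^2}$, and the construction above gives $\varepsilon\in\mathcal O_{\ell'}$. Put $\gamma_{\ell'}=\ell\ell'\varepsilon+\bar\varepsilon$. For $p\mid c$, let $\gamma_p\in\Z_p$ be a square root of $\ell\ell'$ congruent to $\ell'$ modulo $c$. These elements are primitive of norm $\ell\ell'$. So some $\gamma\in\mathcal O$ of that norm is congruent to them modulo $c^2\ell'^2$. By \eqref{idem}, the vector $\gamma x\bar\gamma/\ell'^2$ is integral. It has the required class and value.
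\end{proof}

The following descent does not refer to $X$. It also allows us to steer the new integer $p$-adically, which will be needed in Section 6. For an abelian group $H$, let $H^M$ be the subgroup of $M$-th powers.

\begin{proposition}\label{descent}
Let $r\in\{3,4\}$, let $M\ge1$ be a power of $c$, and let $J\ge4c$ and $d,y\ge1$ be integers. If $r=4$, suppose that every prime factor of $y$ divides $c$. There are a set $P$ of primes dividing $c$ and a closed subgroup $H$ of $G=\prod_{p\in P}(1+8c\Z_p)$ such that, for each $\eta\in H$, some positive integer $y'$ satisfies:
\begin{enumerate}
\item[(i)] $R(dy'^2)\subseteq R(dy^2)$;
\item[(ii)] $y'/y\in\eta H^M$, and $p^J$ divides both $y$ and $y'$ whenever $p\mid c$ and $p\notin P$;
\item[(iii)] $y'\ge\min(y,c)$ and $\log y'\le J(cM)^{O(1)}$.
\end{enumerate}
In particular, $dy'^2\equiv dy^2\pmod c$.
\end{proposition}

\begin{proof}
Put $E=10A\varphi(8c)$, so that $E$ is even and $2^E>c^{5A}$. Call a prime $\ell$ {\it deep} if $v_\ell(y)\ge J+2EM$. Let $P$ consist of the primes dividing $c$ that are not deep. Then $\ell^E\in G$ for each deep $\ell$.

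Suppose that an integer $e_\ell$ is given for each deep prime. We can change it modulo $M$ so that $J\le v_\ell(y)-Ee_\ell<J+EM$, and then $e_\ell\ge1$. Put
\begin{equation}\label{reduce}
y'=y\prod_{\ell\text{ deep}}\ell^{-Ee_\ell}.
\end{equation}
Lemma \ref{moves}(a), applied one prime at a time, gives (i). Every prime occurs in $y'$ with exponent less than $J+2EM$.

By Linnik's theorem, each unit class modulo $8cM$ contains a prime $\ell'$ with $c<\ell'\le(cM)^{O(1)}$. (For the lower bound, apply the theorem to a suitable class modulo $(8cM)^2$.) Fix such primes, and choose $Y=(cM)^{O(1)}$ larger than all the numbers $(c\ell')^{2A}$.

Suppose first that $y$ has no prime factor above $Y$. Let $H$ be the closed subgroup generated by the $\ell^E$ with $\ell$ deep. These elements generate the finite group $H/H^M$. So the $e_\ell$ can be chosen to give (ii).

Suppose next that $y$ has a prime factor above $Y$, so that $r=3$. Take $H=G$. Replace each prime factor $\ell>Y$, counted with multiplicity, by the chosen prime $\ell'\equiv\ell\pmod{8cM}$. For one of these factors use the class of $\eta\ell$ instead, extending $\eta$ by $1$ at the primes outside $P$. By Lemma \ref{moves}(b), the resulting integer satisfies (i) and (ii). Now apply \eqref{reduce} to this integer, with every $e_\ell$ divisible by $M$.

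In both cases all prime factors of $y'$ are at most $Y$, so $\log y'\ll(J+2EM)Y$. Finally, either $y'=y$, or $y'$ has a prime factor above $c$, or $y'\ge2^J$.
\end{proof}

\begin{corollary}\label{exc}
Let $u$ be an exception of $X$.
\begin{enumerate}
\item[(a)] If $r=5$, then $u\le c^{A+6}$.
\item[(b)] If $r=4$, then $u=dy^2$, where $d\le c^A$ and every prime factor of $y$ divides $c$.
\item[(c)] If $r=3$, then $u=dy^2$ with $d\le\exp(c^{O(1)})$.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts (a) and (b) follow from Proposition \ref{analytic}(i) and Lemma \ref{local}(c). For (c), write $u=dy^2$ with $d$ squarefree. Apply Proposition \ref{descent} with modulus $c^6$, $M=1$ and $J=4c^6$. By Lemma \ref{local}(b), $dy'^2$ is again an exception. Proposition \ref{analytic}(ii), with modulus $cy'$, gives $d\le(cy')^A$.
\end{proof}

\section{The fourth minimum}
\noindent
Let $f$ be totally positive, and let $\Lambda\subseteq\Z^k$ be a sublattice of rank $r\le5$. A {\it slice} is the restriction of $f$ to a coset $x_0+\Lambda$. In a basis of $\Lambda$ it has the form $\frac12x^tDx+l^tx+f(x_0)$, where $D$ and $2l$ are integral. Put
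$$\Delta=\det D,\qquad S=\Delta D^{-1},\qquad q(x)=x^tSx,\qquad c=(8\Delta)^4 .$$
These data are the same for all slices along $\Lambda$. If $\Lambda$ contains $r$ independent vectors with $Q\le L$, then $\Delta\le(2L)^r$.

Completing the square shows that the slice represents $n$ if and only if
\begin{equation}\label{slice}
8\Delta n+a\in q(X),\qquad X=2l+2D\Z^r,\quad a=q(2l)-8\Delta f(x_0).
\end{equation}
The set $X$ is a union of classes modulo $c$. We call $a$ the {\it shift} of the slice.

The real minimum of the slice is $-a/(8\Delta)$. Since $Q\ge1/2$ on nonzero vectors, Minkowski's second theorem bounds the successive minima of $Q$ on $\Lambda$ by $4\Delta$. Hence some point of the coset has a value within $25\Delta$ of the real minimum. That value is nonnegative, so
\begin{equation}\label{shift}
-8\Delta f(x_0)\le a\le c .
\end{equation}

\begin{lemma}\label{baker}
Let $r=4$, and let two slices have distinct shifts $a,a'\in[-N,N]$, where $N\ge2$. If $8\Delta n+a$ and $8\Delta n+a'$ are exceptions of the respective sets $X$, then $\log n\ll\log N+c^{O(1)}$.
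\end{lemma}

\begin{proof}
We use Matveev's theorem \cite{Ma} in the following form. Let $\alpha_1,\dots,\alpha_t$ be positive rationals, the $i$-th having numerator and denominator at most $H_i\ge3$. Let $e_i$ be integers with $|e_i|\le e$, where $e\ge3$. If $\prod\alpha_i^{e_i}\ne1$, then
$$\log\Big|\prod\alpha_i^{e_i}-1\Big|\ge-C_0^{\,t}\log H_1\cdots\log H_t\log e,$$
where $C_0$ is absolute and effective.

We may assume that $n>\max(N,c)$. By Corollary \ref{exc}(b), the ratio $(8\Delta n+a)/(8\Delta n+a')$ is a rational of height at most $c^A$ times a product of powers of the primes dividing $c$. The exponents are $O(\log n)$. The ratio is not $1$, and it differs from $1$ by at most $2N/n$. Since $\prod_{p\mid c}C_0\log(3p)\le c^{O(1)}$, we obtain $\log(n/2N)\le c^{O(1)}\log\log n$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
(a) Let $\Lambda$ be generated by $r$ independent vectors with $Q\le L$, where $r$ is $4$ or $5$. Then $c\le L^{O(1)}$. Suppose that $f$ passes the stated test but misses $n$. We bound $n$ independently of $C$, which gives a contradiction when $C$ is large.

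Take a slice through a point where $f$ equals the least residue of $n$ modulo $c^6$. Its shift satisfies $|a|\le c^7$. We may assume that $n>c^7$. By Lemma \ref{local}(b), $u=8\Delta n+a$ is an exception. If $r=5$, Corollary \ref{exc}(a) gives $n\le c^{O(1)}$, as required.

Let $r=4$, and write $u=dy^2$ as in Corollary \ref{exc}(b). Apply Proposition \ref{descent} with modulus $c^6$, $M=1$ and $J=4c^6$. This gives $u'=dy'^2\equiv u\pmod{c^6}$ with $u'\ge\min(u,c)\ge a$. Thus $n'=(u'-a)/(8\Delta)$ lies in $\N$, and $n'\le\exp(c^{O(1)})$. By hypothesis some slice $(X',a')$ represents $n'$, and \eqref{shift} gives $|a'|\le\exp(c^{O(1)})$.

If $a'=a$, then $u'\in q(X')$. By Proposition \ref{descent}(i) we also have $u\in q(X')$, so $f$ represents $n$. Hence $a'\ne a$. Now $8\Delta n+a'\equiv8\Delta n'+a'\pmod{c^6}$, so $X'$ locally represents $8\Delta n+a'$. Either $n\le|a'|$, or this number is an exception and Lemma \ref{baker} applies. In both cases $\log n\le c^{O(1)}$.

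(b) Take $r=4$. There are finitely many matrices $D$ up to change of basis, so we may fix one. Consider all totally positive quaternary polynomials with this $D$, and identify each with its pair $(X,a)$. There are finitely many possible $X$. By \eqref{shift}, a given integer is represented by only finitely many pairs.

We escalate as in \cite{Bh}, but with finite families of pairs as nodes, starting from the empty family. The {\it truant} of a family is the least element of $\mathcal Z$ that it misses, if there is one. Its children are obtained by adjoining a pair that represents the truant. Each node has finitely many children.

Suppose that there is an infinite branch. Its truants increase, and infinitely many of them lie in one class modulo $c^6$. The pairs adjoined for these truants are distinct, so two of them have different shifts. Every sufficiently large later truant in this class gives an exception for both pairs. This contradicts Lemma \ref{baker}.

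So the tree is finite. Let $\mathcal Y$ be its set of truants. If $f$ represents $\mathcal Y$, its slices lead from the root to a family with no truant, and hence $f$ represents $\mathcal Z$.
\end{proof}

\section{Cross terms}
\noindent
A large coefficient can confine a variable to two values, as in the counterexamples of \cite{BK}. We combine this device with cross terms to make one polynomial imitate a union of several.

\begin{lemma}\label{glue}
Let $g_1,\dots,g_s$ be totally positive quadratic polynomials in the same number of variables. Let $\mathcal E\subseteq\N$ be the set missed by all of them.
\begin{enumerate}
\item[(a)] Suppose that they have the same quadratic part $Q_0$. For every $N$ there is a totally positive $f$ whose quadratic part restricts to $Q_0$ on a sublattice, and which misses in $[0,N]$ exactly the elements of $\mathcal E$.
\item[(b)] Suppose that their quadratic parts are rationally equivalent to $\frac12(x^2+y^2+z^2)$, and that $0\notin\mathcal E$. One can compute positive integers $k,m,V$ with the following property. For every $N$, some triangular sum with cross terms in $k$ variables, of norm at most $m$, misses in $[0,N]$ exactly the elements of $2V\mathcal E+\{0,1\}$.
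\end{enumerate}
\end{lemma}

\begin{proof}
Implied constants in this proof depend on the $g_i$.

(a) The differences $g_i-g_1$ are affine. So
$$G(x,z)=g_1(x)+\sum_iz_i\big(g_i(x)-g_1(x)\big)$$
is an integer-valued quadratic polynomial. It equals $g_i(x)$ when $z$ is the $i$-th unit vector, and $G\ge-O(1+|z|^2)$. Add a large multiple of $(\sum z_i-1)^2+\sum z_i(z_i-1)$. This expression vanishes at the unit vectors and is $\gg1+|z|^2$ at all other integer points.

(b) Here the cross terms must be independent of $N$. Adjoin Gauss's polynomial $T_x+T_y+T_z$ to the list. Regard all the lattices as lying in one quadratic space, and split each polynomial along the cosets of their intersection. After renumbering, we have $g_1,\dots,g_{s'}$ with a common quadratic part. The first $s$ of them together miss exactly $\mathcal E$, and the others together represent $\N$.

Form $G$ from $g_1,\dots,g_{s'}$. Add a fixed multiple of $(\sum z_i-1)^2$, so that $G\ge1$ whenever $z\in\{0,1\}^{s'}$ is not a unit vector. Put $V=2s'+1$. With further variables $e,e_1,\dots,e_{V-2}\in\{0,1\}$, define
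$$\rho=e\Big(\sum_{i\le s}z_i+2\sum_{i>s}z_i-1\Big)+(1-e)\Big(1+\sum_je_j\Big).$$
Then $-1\le\rho<V$, and $\rho=0$ exactly when $e=1$ and $z$ is one of the first $s$ unit vectors. Hence $VG+\rho$ is nonnegative, and the multiples of $V$ that it misses are those in $V\mathcal E$. Taking $e=0$ shows that it represents every element of $\N$ not divisible by $V$. With one more variable $e'\in\{0,1\}$, the polynomial $2(VG+\rho)+e'$ misses exactly $2V\mathcal E+\{0,1\}$.

Change the signs of the two-valued variables, so that they range over $\{0,-1\}$. Call all the variables $x_1,\dots,x_{k-1}$. The cross coefficients are even, so our polynomial is an expression \eqref{cross} plus $\sum_{i<k}c_{ik}x_i$, for some integers $c_{ik}$. Replace this last sum by $\sum_{i<k}c_{ik}(2x_ix_k+x_i+x_k)$, where $x_k\in\{0,-1\}$. Nothing changes when $x_k=0$. The new polynomial is invariant under the simultaneous substitution $x_i\mapsto-1-x_i$, so $x_k=-1$ gives the same values.

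Finally, add $KT_{x_i}$ for each two-valued variable, and let all variables range over $\Z$. For large $K$ the quadratic part is definite, and the new points have values greater than $N$. The minimum is $0$, because $0\notin\mathcal E$. Neither $b_0$ nor the $c_{ij}$ depend on $K$, so the norm has a computable bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
Let $\Omega$ be the set of positive integers that are not sums of four squares prime to $5$. It contains every $2\cdot4^i$, whose only representation is $(2^i)^2+(2^i)^2+0+0$. Every $5$-adic integer is a sum of four squares of units. So Proposition \ref{analytic}(i), with $c=10$, shows that each element of $\Omega$ is $d4^i$ with $d\le10^A$.

Let $W$ be the largest power of $3$ with $25W^2\le L$, and put $I=\lfloor W/(4\cdot10^A)\rfloor$. The numbers $2\cdot4^i$ occupy $W/3$ nonzero classes modulo $W$. The numbers $d4^i$ with $d\le10^A$ and $i<I$ occupy at most $W/4$ classes. Hence some nonzero class $b$ meets $\Omega$, but not below $4^I$.

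Apply Lemma \ref{glue}(a) to the quaternary polynomials
$$|5Wx+v|^2\qquad\text{and}\qquad j+50W^2(T_{x_1}+\dots+T_{x_4}).$$
Here $v$ runs over the classes modulo $5W$ with all coordinates prime to $5$, and $0\le j<50W^2$ with $j\not\equiv b\pmod W$. They all have quadratic part $25W^2|x|^2$, and $\mathcal E=\Omega\cap(b+W\Z)$. This proves the first assertion.

For the second, take $K$ large in terms of $j$, and put
$$f=x_1^2+x_2^2+x_3^2+\sum_{i=0}^j16^i\big(z_i+Kz_i(z_i-1)\big).$$
If $n=4^e(8b+7)<7\cdot16^{j+1}$, then $n-16^{\lfloor e/2\rfloor}$ is a sum of three squares. So $f$ represents every $n<7\cdot16^{j+1}$. On the other hand, subtracting any sum of distinct $16^i$ with $i\le j$ from $7\cdot16^{j+1}$ leaves a number of the form $4^e(8b+7)$. So $f$ misses $7\cdot16^{j+1}$.
\end{proof}

For Theorem \ref{hard} we use two ternary polynomials with infinitely many spinor exceptions. Let $\mathcal M_1$ be the set of positive integers whose prime factors are all $1$ modulo $4$. Let $\mathcal M_2$ be the set of those whose prime factors are all $1$ or $3$ modulo $8$. Thus $\mathcal M_i$ consists of the odd numbers $x^2+iy^2$ with $\gcd(x,y)=1$. Statements like the next one are classical; for the squares in its first half, see \cite{OS}.

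\begin{lemma}\label{spinor}
Let $u\equiv1\pmod8$ be positive. Then $8(T_x+4T_y+4T_z)+9$ misses $u$ if and only if $u=w^2$ with $w\in\mathcal M_1$. Likewise, $8(T_x+y^2+16T_z)+17$ misses $u$ if and only if $u=w^2$ with $w\in\mathcal M_2$.
\end{lemma}

\begin{proof}
Put $F_1=x^2+4y^2+4z^2$ and $F_2=x^2+8y^2+16z^2$. We must decide when $F_i=u$ has a solution with $z$ odd.

Let $\psi(t)=\sum_{j\ge0}t^{T_j}$ and $\phi(t)=\sum_{j\in\Z}t^{j^2}$. The product expansions of these series and Jacobi's identity give
$$\psi(t)\phi(-t)^2=\psi(-t)\phi(-t)\phi(-t^2)=\prod_{j\ge1}(1-t^j)^3=\sum_{j\ge0}(-1)^j(2j+1)t^{T_j}.$$
Use the first expression for $F_1$, after the substitution $(y,z)=(\alpha+\beta,\alpha-\beta)$. Use the second for $F_2$, after replacing $t$ by $-t$. We find that $\sum_{F_i=u}(-1)^z$ equals $2\left(\frac{-i}{w}\right)w$ if $u=w^2$ with $w>0$, and equals $0$ otherwise.

The total number of solutions of $F_1=u$ is one third of that for $x^2+y^2+z^2$. For $F_2$ it is one half of that for $x^2+y^2+2z^2$. Both totals are positive, which settles the nonsquares. For $u=w^2$, the formulas of Hurwitz and of Cooper and Lam \cite{CL} give the total
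$$2\prod_{p^e\|w}\Big(\frac{p^{e+1}-1}{p-1}-\Big(\frac{-i}p\Big)\frac{p^e-1}{p-1}\Big).$$
This is at least $2w$, with equality exactly when $w\in\mathcal M_i$. Comparing it with the signed count proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hard}]
Put $t=|h|$ and
$$g_1=t+1+T_x+4T_y+4T_z,\qquad g_2=t+\frac{h+33}8+2(T_x+y^2+16T_z).$$
For $n\in\N$ write $u=8(n-t)+1$. Then $g_1$ represents $n$ exactly when the first polynomial of Lemma \ref{spinor} represents $u$. Similarly, $g_2$ represents $n$ exactly when the second represents $(u-h)/2$.

Choose a prime $\ell\equiv-1\pmod{8\cdot(9t)!}$ and put $W=16\ell$. Call $n$ {\it admissible} if, modulo $W$, the number $u$ is a square and $u-h$ is twice a square. The integers $-1,\dots,-9t$ are nonresidues modulo $\ell$, while $2$ is a residue. So for admissible $n$, both $u$ and $(u-h)/2$ are positive and congruent to $1$ modulo $8$. In particular, $0$ is not admissible.

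Adjoin to $g_1,g_2$ the polynomials $j+W^2(T_x+T_y+T_z)$, for all inadmissible $j$ with $0\le j<W^2$. By Gauss's theorem these represent exactly the inadmissible integers. By Lemma \ref{spinor}, the set missed by the whole family is
$$\mathcal E=\Big\{t+\frac{y^2-1}8:\ y\in\mathcal M_1,\ y'\in\mathcal M_2,\ y^2-2y'^2=h\Big\}.$$
Since $h\equiv7\pmod 8$, every solution of $y^2-2y'^2=h$ has $y$ and $y'$ odd. Thus $\mathcal E$ is nonempty exactly when \eqref{davis} is soluble.

The quadratic part of $g_2$ is $\frac12\big((x+4z)^2+(x-4z)^2+(2y)^2\big)$, so Lemma \ref{glue}(b) applies and gives $k,m,V$. If $\mathcal E\ne\emptyset$, one of the resulting triangular sums first fails at $2V\min\mathcal E$. Therefore $N\ge2V\min\mathcal E$, and the least $y$ satisfies $y^2\le8N$.
\end{proof}

\section{Bounded width}
\noindent
The two cases of Theorem \ref{main} have a common source. For $N\ge0$, let $\Lambda_N$ be the intersection of $\Z^k$ with the real span of the integer vectors satisfying $Q\le N$. Let
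$$\mathcal S_N=\{f(x+\Lambda_N):\ x\in\Z^k,\ f(x)\le N\}$$
be the collection of value sets of the slices that take a value at most $N$. We say that $f$ has {\it width at most $s$} if $|\mathcal S_N|\le s$ for every $N$.

\begin{lemma}\label{width}
A totally positive quadratic polynomial in $k$ variables has width at most $2^k$. A triangular sum with cross terms of norm at most $m$ has a presentation of width at most $2^{4m}$.
\end{lemma}

\begin{proof}
Let $f(x),f(x')\le N$ and $x\equiv x'\pmod2$. Then
$$2Q\Big(\frac{x-x'}2\Big)=f(x)+f(x')-2f\Big(\frac{x+x'}2\Big)\le2N,$$
so $x-x'\in\Lambda_N$. This proves the first assertion.

Now take a presentation \eqref{cross} that attains the norm. Averaging $f\ge0$ over $\{0,-1\}^k$ gives $b_0\ge\frac12\sum c_{ij}$, and hence $\sum|c_{ij}|\le2m$. So $f$ is the sum of a totally positive polynomial $g$ in at most $4m$ variables and of terms $b_iT_{x_i}$ in separate variables.

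The lattice $\Lambda_N$ is the direct sum of the corresponding lattice for $g$ and the coordinate axes of the separate variables with $b_i\le2N$. If $f(x)\le N$, then $T_{x_i}=0$ for every other separate variable. Hence $f$ has width at most that of $g$.
\end{proof}

Theorem \ref{main} is therefore a consequence of the following statement.

\begin{theorem}\label{precise}
There is an absolute constant $C$ with the following property. Let $f$ have width at most $s$, where $s\ge2$, and put $B=\exp_3(s^C)$. If $f$ represents every $n\le B$, then every element of $\N$ that it misses is $B$-Pellian.
\end{theorem}

The plan of the proof is as follows. A bounded number of binary slices cannot cover a long interval, so $f$ has three short vectors. If a fourth appears early, Theorem \ref{four} applies. Otherwise we work with at most $s$ ternary slices. A missed integer that is not Pellian is locally represented only by slices with one and the same shift. We descend to a small integer missed by those slices, and steer it so that the other slices still miss it locally. This small integer forces a new slice, which can happen fewer than $s$ times.

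\section{Proof}
\noindent
We first find the three short vectors.

\begin{lemma}\label{three}
Let $f$ have width at most $s$, and put $N_0=\exp(C_1s^2)$, where $C_1$ is a large absolute constant. If $f$ represents every $n\le N_0$, then $\Lambda_{N_0}$ has rank at least $3$.
\end{lemma}

\begin{proof}
A slice of rank at most $1$ takes $O(\sqrt N)$ values in $[0,N]$. So $\Lambda_N$ has rank at least $2$ for some $N\ll s^2$. Suppose that $\Lambda_{N_0}$ has rank $2$. Then $\Delta\ll s^4$.

Choose a slice for each member of $\mathcal S_{N_0}$, and let $a_i$ be the shifts. Linnik's theorem, applied modulo $4\Delta2^j$ with $s\le2^j<2s$, gives $s$ distinct primes $p_i\equiv-1\pmod{4\Delta}$ of size $s^{O(1)}$. The binary form $q$ has determinant $\Delta$, so it is anisotropic modulo each $p_i$.

Choose $0\le n<\prod p_i^2$ such that $p_i$ divides $8\Delta n+a_i$ exactly once for each $i$. By \eqref{slice}, every chosen slice misses $n$. But $n\le N_0$, which is a contradiction.
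\end{proof}

In the next two lemmas $\Lambda$ has rank $3$, and $(X_i,a_i)$ is a family of at most $s$ slices along $\Lambda$. The shifts may be extremely close to one another $p$-adically. Even so, their local obstructions persist on a ball whose relative size depends only on $s$.

\begin{lemma}\label{ball}
Let $p\mid c$, $z\in\Z_p$ and $j_0\ge6v_p(c)$. There is a $z^*\equiv z\pmod{p^{j_0}}$ such that, for all $z'\equiv z^*\pmod{p^{j_0+16s}}$ and all $i$,
$$z+a_i\notin q(X_{i,p})\quad\Longrightarrow\quad z'+a_i\notin q(X_{i,p}).$$
\end{lemma}

\begin{proof}
The intervals $[j-3,j+5]$, for $j=j_0+9t$ and $0\le t\le s$, are disjoint. Fix $j$ such that the interval contains none of the numbers $v_p(z+a_i)$. Choose $\beta\in\mathcal C_p$ of valuation $j$ or $j+1$, and put $z^*=z+\beta$. Since $j+4\le j_0+16s$, we have $z'-z\in\beta(1+p^3\Z_p)$.

If $v_p(z+a_i)<j-3$, then $(z'+a_i)/(z+a_i)$ is a square, and Lemma \ref{local}(b) applies. If $v_p(z+a_i)>j+5$, then $z'+a_i\in\mathcal C_p$. Both numbers then lie in $p^{4v_p(c)}\Z_p$, and Lemma \ref{local}(a) applies.
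\end{proof}

\begin{lemma}\label{key}
Suppose that each slice of the family takes a value at most $N$, where $N\ge2$. Define $N'$ by $\log N'=c^{C_2s}\log N$, where $C_2$ is a large absolute constant. If the family misses some $n\in\N$ that is not $N'$-Pellian, then it misses some $n'\in\N$ with $n'\le N'$.
\end{lemma}

\begin{proof}
We may assume that $n>N$. Put $z=8\Delta n$. By \eqref{shift}, all the numbers $z+a_i$ are positive, and $|a_i|\le cN$. Call $i$ {\it active} if $X_i$ locally represents $z+a_i$.

Suppose that no index is active. Apply Lemma \ref{ball} at each $p\mid c$, with $j_0=6v_p(c)$. The Chinese remainder theorem gives $0\le n'<c^{16s+6}$ for which $8\Delta n'$ lies in all the resulting balls. Every slice then misses $n'$ locally.

Suppose that some index is active. For each active $i$, the number $z+a_i$ is an exception of $X_i$. Two different active shifts would make $n$ an $N'$-Pellian integer, by Corollary \ref{exc}(c). So all active slices have the same shift $a$, and
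$$u=z+a=dy^2,\qquad d\le\exp(c^{O(1)}).$$
Apply Proposition \ref{descent} with modulus $c^6$, $M=c^{18s}$ and $J=4c^6+\lceil\log_2N\rceil$. This gives $P$ and $H$. For each $\eta\in H$ it also gives $u'=dy'^2$, and we put $z'=u'-a$ and $n'=z'/(8\Delta)$.

Since $u'\equiv u\pmod{c^6}$ and $u'\ge\min(u,c)\ge a$, we have $n'\in\N$. By property (iii), $n'\le N'$. By property (i), all the active slices miss $n'$. It remains to choose $\eta$ so that every local obstruction at $z$ persists at $z'$.

Let $p\mid c$ with $p\notin P$. Then $p^{2J}$ divides $u$ and $u'$. The ratio
$$\frac{z'+a_i}{z+a_i}=\frac{u'+(a_i-a)}{u+(a_i-a)}$$
is a rational square if $a_i=a$. Otherwise it lies in $1+p^3\Z_p$, because $v_p(a_i-a)\le\log_2(2cN)\le2J-3$. In both cases Lemma \ref{local}(b) applies, whatever $\eta$ may be.

Now consider the primes in $P$. The factors of $G$ are pro-$p$ groups for distinct primes $p$. So $H=\prod_{p\in P}H_p$, and the components of $\eta$ can be chosen independently. If $H_p$ is trivial, then $y'=y$ and there is nothing to prove. Otherwise $H_p=1+p^j\Z_p$ for some $j\ge v_p(8c^6)$, and
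$$\{u\xi^2:\xi\in H_p\}=u+p^{j_0}\Z_p,\qquad j_0=j+v_p(2u).$$
Take $z^*$ from Lemma \ref{ball} for this $j_0$, and choose $\eta_p\in H_p$ with $u\eta_p^2=z^*+a$. Since $y'/y\in\eta_pH_p^M$, we have $z'-z^*\in Mp^{j_0}\Z_p\subseteq p^{j_0+16s}\Z_p$. So the obstructions at $p$ persist.
\end{proof}

\begin{proof}[Proof of Theorem \ref{precise}]
Let $N_0$ be as in Lemma \ref{three}. If $\Lambda_{N_0}$ has rank at least $4$, then $f$ is universal by Theorem \ref{four}. So assume that $\Lambda=\Lambda_{N_0}$ has rank $3$. Then $c\le\exp(O(s^2))$.

Define $\log N_{i+1}=c^{C_2s}\log N_i$. Then $N_s\le\exp_2(O(s^4))$. If $\Lambda_{N_s}$ has rank at least $4$, then $\lambda_4(f)\le N_s$. The bound in Theorem \ref{four} is then at most $\exp_3(O(s^4))\le B$, and $f$ is again universal.

In the remaining case $\Lambda_{N_i}=\Lambda$ for $0\le i\le s$, so
$$\emptyset\ne\mathcal S_{N_0}\subseteq\mathcal S_{N_1}\subseteq\dots\subseteq\mathcal S_{N_s}.$$
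Suppose that $f$ misses an element of $\N$ that is not $B$-Pellian. For $i<s$, apply Lemma \ref{key} to slices representing the members of $\mathcal S_{N_i}$. They all miss some $n'\le N_{i+1}$. Since $f$ represents $n'$, some member of $\mathcal S_{N_{i+1}}$ contains it. Thus all $s$ inclusions are strict, and $|\mathcal S_{N_s}|>s$. This contradicts the bound on the width.
\end{proof}

\end{document}
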